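\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textbf{Top Trading Cycles in Large Markets:\\ A Short Proof of the Irrelevance Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Che and Tercieux (2026) prove that, in a large random market, the priority ranks realized by Top Trading Cycles (TTC) are asymptotically those of a mechanism that ignores priorities. Their proof tracks the algorithm round by round through a Markov chain of random forests. We prove the full theorem with a union bound, a count of pairs, and an involution. The proof invokes no outside result and gives convergence in total variation, with a rate. It also extends to preferences with a common-value component.
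\end{abstract}

\section{Introduction}

When school seats or housing units are allocated without prices, competing claims are settled by priorities. The Top Trading Cycles mechanism (TTC) of \citet{AS03} is efficient and strategy-proof, and it consults these priorities at every step. In one-to-one markets, its justified envy is minimal among mechanisms with those two properties \citep{ACPRT}. One might therefore expect it to honor priorities far better than Random Serial Dictatorship (RSD), which never looks at them.

\citet{CT26} show that this expectation fails in large markets. Suppose that $n$ agents and $n$ objects rank one another independently and uniformly at random. Their main result, the Irrelevance Theorem, says that the priority ranks of the objects' recipients are asymptotically uniform, independent of one another, and independent of the agents' preference ranks, as they are under RSD.

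The difficult step is to show that few objects are assigned in \emph{short cycles}, in which an agent and an object point to each other. Che and Tercieux do this by following the algorithm over time. They enumerate spanning forests to show that the size of the remaining market is a Markov chain, use asymptotics for random bipartite mappings to show that there are $o(n)$ rounds, and bound the expected number of short cycles in a round. They then apply a theorem on efficient matchings from \citet{CT18}, and conclude by conditional independence and two stochastic dominance bounds. We know of no other proof.

This paper shows that the dynamics can be avoided. A union bound shows that almost every agent and almost every object leaves the market while pointing to one of the first $d\approx 2n^{2/5}$ entries of its list. A short cycle between two such parties is a pair who place \emph{each other} among their first $d$ entries. These pairs can be counted before the algorithm starts, and their expected number is $d^2=o(n)$. A single involution then produces independent uniform variables that equal the realized priority ranks at almost all objects, and both parts of the theorem follow.

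The argument draws on three strands of earlier work. First, it keeps several ideas of \citet{CT26}: the distinction between short and long cycles, the use of the symmetry between agents and objects to control an object's last pointer, and the observation that two agents below that pointer can be exchanged without affecting TTC. What we add is the count of mutually high-ranked pairs, and the conversion of the exchange into an exact coupling.

Second, it is known that efficient mechanisms give most agents good ranks; see \citet{Knuth} for exact results and \citet{CT18} for arbitrary efficient matchings. Lemma~\ref{lem:ranks} is a rough statement of this kind, which we prove directly. Its method, ruling out large complete bipartite subgraphs of a random graph, is standard, and \citet{Lee} applied it to large matching markets.

Third, \citet{FP} found a Markov property for TTC with endowments, and \citet{CT26} establish its counterpart for TTC with priorities. Our proof does not need this property. Since it is of interest in itself, we also give it a short separate proof.

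Section~\ref{sec:example} gives an example and Section~\ref{sec:model} fixes notation. Sections~\ref{sec:short} and~\ref{sec:irr} contain the entire proof of the Irrelevance Theorem. Section~\ref{sec:disc} turns to justified envy, correlated preferences, and the Markov property. The Appendix serves that section only.

\section{Example}\label{sec:example}

Consider agents $1,2,3$ and objects $a,b,c$ with the following lists, best entry first.
\[
\begin{array}{c|ccc}
1&a&b&c\\ 2&b&a&c\\ 3&a&c&b
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
a&2&1&3\\ b&1&3&2\\ c&1&3&2
\end{array}
\]
The first round of TTC clears the long cycle $1\to a\to2\to b\to1$. The second clears the short cycle $3\to c\to3$.

Everyone leaves while pointing to a first or second entry. From this fact alone, we know that any short cycle joins two parties who list each other among their first two entries, as $3$ and $c$ do. In a large random market, very few pairs are near the top of each other's lists.

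Next, object $a$ goes to agent $1$, but the algorithm reads its list only as far as agent $2$. Exchanging $1$ and $3$ in that list moves the recipient from rank two to rank three and changes no pointer. This freedom makes the recipient's rank nearly uniform.

\section{Model}\label{sec:model}

The agents are $I=\{i_1,\dots,i_n\}$ and the objects are $O=\{o_1,\dots,o_n\}$. Agent $i$ has a preference list $P_i$ ordering all objects, and object $o$ has a priority list $\succ_o$ ordering all agents. The $2n$ lists are independent and uniformly distributed. Position $1$ is the best.

\medskip
$\square$ \textbf{TTC:} In each round, every remaining agent and object points to the first remaining entry of its list. Each agent on a cycle receives the object to which she points, and all members of cycles leave. Rounds continue until one side is exhausted.
\medskip

Let $\mu(i)$ be the object that $i$ receives, and let $\nu(o)$ be the agent to whom $o$ points when it leaves. The cleared cycles partition $I\cup O$, so $\mu$ and $\nu$ are bijections. Define
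\begin{align*}
R_i&:=\text{the position of $\mu(i)$ in $P_i$},\\
R_o^*&:=\text{the position of $\nu(o)$ in $\succ_o$},\\
R_o&:=\text{the position of the recipient $\mu^{-1}(o)$ in $\succ_o$}.
\end{align*}
A cycle is \textbf{short} if it consists of one agent and one object. Let $S$ be the set of objects assigned in short cycles. The recipient of $o$ is present when $o$ leaves, so $R_o\ge R_o^*$, with equality exactly when $o\in S$.

\section{The Scarcity of Short Cycles in TTC}\label{sec:short}

We first show that few participants go far down their lists.

\begin{lemma}\label{lem:ranks}
If $d$ and $k$ are positive integers with $dk^2\ge 2n^2$, then
\[
\E\,\#\{i:R_i>d\}\le 2k
\qquad\text{and}\qquad
\E\,\#\{o:R_o^*>d\}\le 2k.
\]
\end{lemma}

\begin{proof}
We may assume $d,k\le n$. Say that a set $A$ of $k$ agents and a set $B$ of $k$ objects form a \emph{hole} if no agent in $A$ has an object of $B$ among her first $d$ entries. A given pair $(A,B)$ is a hole with probability at most $(1-k/n)^{dk}\le e^{-2n}$. There are at most $4^n$ pairs, so a hole exists with probability at most $(4/e^2)^n\le 1/n$.

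Suppose there is no hole. Let $B$ consist of the last $k$ objects to leave, with ties broken arbitrarily. If $\mu(i)\notin B$, then all of $B$ is present when $i$ leaves, so she prefers $\mu(i)$ to every object in $B$. If also $R_i>d$, her first $d$ entries miss $B$. As there is no hole, at most $k-1$ agents satisfy both conditions. Only $k$ agents have $\mu(i)\in B$, so at most $2k-1$ agents have $R_i>d$.

The first expectation is therefore at most $(2k-1)+n\cdot\frac1n=2k$. For the second, interchange agents and objects, and replace $\mu$ by $\nu$.
\end{proof}

\begin{lemma}\label{lem:short}
For $d$ and $k$ as in Lemma~\ref{lem:ranks}, $\E|S|\le 4k+d^2$.
\end{lemma}

\begin{proof}
If $i$ and $o$ form a short cycle, then $R_i>d$, or $R_o^*>d$, or each of $i$ and $o$ is among the other's first $d$ entries. By Lemma~\ref{lem:ranks}, the first two cases account for at most $4k$ cycles in expectation. Each of the $n^2$ pairs $(i,o)$ has the third property with probability at most $(d/n)^2$.
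\end{proof}

We will take
\begin{equation}\label{eq:dk}
d=\lceil 2n^{2/5}\rceil,\qquad k=\lceil n^{4/5}\rceil,
\end{equation}
which gives $\E|S|=O(n^{4/5})$.

\section{The Asymptotic Irrelevance of Priorities}\label{sec:irr}

We now compare the realized priority ranks with independent uniform draws.

\begin{lemma}\label{lem:couple}
On an enlarged probability space, there is a vector $U=(U_o)_{o\in O}$ of iid uniform variables on $\{1,\dots,n\}$, independent of $(P,\mu)$, such that for every positive integer $d$,
\[
\E\,\#\{o:R_o\ne U_o\}\le \E|S|+\E\,\#\{o:R_o^*>d\}+d.
\]
\end{lemma}

\begin{proof}
Draw $V$ uniformly from $\{1,\dots,n\}^O$, independently of the market. Given $P$, the pair $(\succ,V)$ is uniform on a finite set. Call $o$ \emph{free} if both $R_o$ and $V_o$ exceed $R_o^*$. Define $\Phi(\succ,V)=(\succ',U)$ as follows. If $o$ is free, exchange the agents in positions $R_o$ and $V_o$ of its list, and set $U_o=R_o$. Otherwise, keep its list and set $U_o=V_o$.

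The first $R_o^*$ entries of each list $\succ_o$ are untouched. Object $o$ never points beyond them, because $\nu(o)$ remains for as long as $o$ does. By induction on rounds, TTC has the same pointers under $\succ'$ as under $\succ$, and hence the same $\mu$ and $R^*$. Thus $\Phi$ interchanges the values of $R_o$ and $V_o$ at free objects and preserves both elsewhere. The same objects are free afterwards, and a second application of $\Phi$ undoes the first.

So $\Phi$ is a bijection, and $(\succ',U)$ is also uniform given $P$. Hence $U$ is uniform and independent of $(P,\succ')$. Since $\mu$ is the TTC outcome at $(P,\succ')$, the vector $U$ is independent of $(P,\mu)$.

Finally, if $R_o\ne U_o$, then $o$ is not free, so $o\in S$, or $R_o^*>d$, or $V_o\le d$. The expected number of objects with $V_o\le d$ is at most $d$.
\end{proof}

A bar denotes division by $n$. The following is the notion of convergence used by \citet{CT26}.

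\begin{definition}\label{def:conv}
For each $n$, let $X$ and $Y$ be random vectors in $[0,1]^{O\cup I}$. For fixed $K$, let $F^n$ and $G^n$ be the joint distribution functions of their coordinates $o_1,\dots,o_K,i_1,\dots,i_n$. Then $X$ \textbf{converges in distribution to} $Y$ if $|F^n(x,y^n)-G^n(x,y^n)|\to0$ for every $K$, every $x\in[0,1]^K$, and every sequence $y^n\in[0,1]^n$.
\end{definition}

\begin{theorem}[Irrelevance; \citealp{CT26}, Theorem 2]\label{thm:main}
Let $(U_o)_{o\in O}$ be iid uniform on $\{1,\dots,n\}$ and independent of $(R_i)_{i\in I}$. As $n\to\infty$:
\begin{enumerate}
\item[(a)] $\big((\bar R_o)_{o\in O},(\bar R_i)_{i\in I}\big)$ converges in distribution to $\big((\bar U_o)_{o\in O},(\bar R_i)_{i\in I}\big)$;
\item[(b)] $\frac1n\sum_{o\in O}\mathbf 1\{\bar R_o\le x\}\to x$ in probability, for each $x\in[0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ranks $R_i$ are functions of $(P,\mu)$, so we may take $U$ from Lemma~\ref{lem:couple}. The model and the construction of $U$ are symmetric in the objects, so $\varepsilon_n:=\Pr\{R_o\ne U_o\}$ does not depend on $o$. The three lemmas and \eqref{eq:dk} give
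\[
\varepsilon_n\le\frac{6k+d^2+d}{n}=O(n^{-1/5}).
\]

(a) With probability at least $1-K\varepsilon_n$, the two vectors agree in all of the coordinates $o_1,\dots,o_K,i_1,\dots,i_n$. Hence $|F^n-G^n|\le K\varepsilon_n$ everywhere.

(b) The average $\frac1n\sum_o\mathbf 1\{\bar U_o\le x\}$ has mean $\lfloor nx\rfloor/n$ and variance at most $1/(4n)$. Therefore
\[
\E\,\Big|\frac1n\sum_{o}\mathbf 1\{\bar R_o\le x\}-x\Big|
\le\varepsilon_n+\frac1{2\sqrt n}+\frac1n\longrightarrow0.\qedhere
\]
\end{proof}

The proof gives more than (a). The laws of $(P,\mu,R_{o_1},\dots,R_{o_K})$ and $(P,\mu,U_{o_1},\dots,U_{o_K})$ are within $O(Kn^{-1/5})$ in total variation, so $K$ may grow with $n$. We have not tried to optimize the exponent.\footnote{For each $P$, the TTC matching under iid uniform priorities has the same law as the RSD matching \citep{PS,Carroll}. The second law above is thus exactly that of the preferences, the matching, and $K$ priority ranks under RSD. This fact interprets the theorem and is not used in its proof.}

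\section{Discussion}\label{sec:disc}

\subsection{Justified Envy}

A pair $(i,o)$ is an \textbf{envy pair} if $i$ prefers $o$ to $\mu(i)$. It is \textbf{justified} if, in addition, $i\succ_o\mu^{-1}(o)$. Proposition 2 and Corollary 1 of \citet{CT26} show that several measures of justified envy behave alike under TTC and RSD. Their proofs use the Markov analysis only through the estimate $\E|S|=o(n)$. Lemma~\ref{lem:short} supplies that estimate, so those results no longer depend on the Markov analysis either.

\subsection{Correlated Preferences}

Lemma~\ref{lem:couple} and the second bound in Lemma~\ref{lem:ranks} hold for any distribution of strict preferences, provided that priorities are iid uniform and independent of preferences. To change the model of preferences, one need only count short cycles again.

Suppose that agent $i$ ranks objects by the utility $u_o+\xi_{io}$. \citet[Section 6.1]{CT26} report simulations suggesting that irrelevance persists, and sketch an argument for common values in widely separated tiers; see also \citet{CT19}. The following result includes the specification that they simulate.

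\begin{proposition}\label{prop:corr}
Let the $u_o$ be iid with a fixed bounded distribution, let the $\xi_{io}$ be iid with a fixed bounded atomless distribution, and let priorities be iid uniform, with the three families independent. Then both conclusions of Theorem~\ref{thm:main} hold. If the law of $u_o$ is not a point mass, then the expected number of justified envy pairs, divided by the expected number of envy pairs, tends to $1/2$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:corr}.
\end{proof}

\subsection{Markov Chain Property}

Return to iid uniform lists, but allow the two sides to differ in size. Let $a_t$ and $b_t$ count the agents and objects present at the start of round $t$. The Markov property of these counts can also be proved without enumerating forests.

\begin{theorem}[\citealp{CT26}, Theorem 1]\label{thm:markov}
The sequence $(a_t,b_t)$ is a Markov chain. For $1\le m\le\min\{a,b\}$, it moves from $(a,b)$ to $(a-m,b-m)$ with probability
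\[
\frac{a!}{(a-m)!}\,\frac{b!}{(b-m)!}\,\frac{m(a+b-m)}{(ab)^{m+1}}.
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:markov}.
\end{proof}

\section{Conclusion}

In a large random market, TTC reads only a short initial segment of most lists, and an agent and an object rarely appear in each other's segments. Most objects therefore go to an agent whose position in their list was never read. This is enough to prove the Irrelevance Theorem, without knowing how many rounds the algorithm takes or how the remaining market is distributed.

\section*{Appendix}
\appendix
\numberwithin{lemma}{section}

\section{Proof of Proposition~\ref{prop:corr}}\label{app:corr}

Shift the $\xi_{io}$ so that the top of their support is $1$, and put $q(\delta):=\Pr\{\xi_{io}>1-\delta\}$. Then $q(\delta)>0$ for $\delta>0$, and $q(\delta)\to0$ as $\delta\downarrow0$. Fix $\delta>0$. We first show that
\begin{equation}\label{eq:xi}
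\E\,\#\{i:\xi_{i\mu(i)}\le1-2\delta\}=o(n).
\end{equation}
This is a form of the payoff equivalence of \citet{CT18}, and the argument of Lemma~\ref{lem:ranks} proves it.

Let $k=\lceil n^{2/3}\rceil$. Now say that $k$ agents and $k$ objects form a hole if $\xi_{io}\le1-\delta$ for all $k^2$ pairs between them. A hole exists with probability at most $4^n(1-q(\delta))^{k^2}\to0$. Suppose there is none. Partition the range of $u_o$ into $L$ intervals of length at most $\delta$, with $L$ independent of $n$, and group the objects accordingly. In a group with at least $k$ objects, let $B$ be the last $k$ to leave. If $\mu(i)$ is in this group but not in $B$, and $\xi_{i\mu(i)}\le1-2\delta$, then for every $o\in B$,
\[
\xi_{io}\le\xi_{i\mu(i)}+u_{\mu(i)}-u_o\le1-\delta.
\]
There are fewer than $k$ such agents. Each group, whatever its size, thus contributes fewer than $2k$ agents to the count in \eqref{eq:xi}. Since $2kL=o(n)$, \eqref{eq:xi} follows.

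Next fix $\eta>0$ and put $d=\lceil2/\eta^2\rceil$. The second bound of Lemma~\ref{lem:ranks} gives $\E\,\#\{o:R_o^*>d\}\le2\lceil\eta n\rceil$. A short cycle counted neither here nor in \eqref{eq:xi} is a pair $(i,o)$ with $\xi_{io}>1-2\delta$ and with $i$ among the first $d$ entries of $\succ_o$. The expected number of such pairs is at most $nd\,q(2\delta)$. Hence
\[
\limsup_{n\to\infty}\E|S|/n\le2\eta+d\,q(2\delta).
\]
Letting $\delta\downarrow0$ and then $\eta\downarrow0$ gives $\E|S|=o(n)$. Lemma~\ref{lem:couple} now yields $\limsup_n\varepsilon_n\le2\eta$ for every $\eta>0$. The model is still symmetric in the objects, so (a) and (b) follow as before.

For the last claim we use the exchange argument of \citet{CT26}. If $(i,o)$ is an envy pair, then $i$ leaves in a later round than $o$, so her position in $\succ_o$ exceeds $R_o^*$. If $o\notin S$, the same holds for the recipient of $o$. Exchanging these two agents in $\succ_o$ preserves the run of TTC and reverses whether the envy is justified. In expectation, therefore, exactly half of the envy pairs with $o\notin S$ are justified. The expected number of envy pairs with $o\in S$ is at most $n\E|S|=o(n^2)$.

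It remains to show that the expected number of envy pairs has order $n^2$. Choose $v$ and $\gamma>0$ such that $\{u_o\le v\}$ and $\{u_o\ge v+\gamma\}$ both have positive probability. By Hoeffding's inequality and a union bound over agents, there is $c>0$ such that, with probability tending to one, at least $cn$ objects have $u_o\le v$, and every agent $i$ has at least $cn$ objects with $u_o\ge v+\gamma$ and $\xi_{io}>1-\gamma$. Objects of the first kind give utility at most $v+1$, and those of the second kind give more. There are then at least $c^2n^2$ envy pairs. \qed

\section{Proof of Theorem~\ref{thm:markov}}\label{app:markov}

Let $N$ consist of $a\ge1$ agents and $b\ge1$ objects. A \textbf{pointing map} $g$ on $N$ sends each member to a member of $N$ on the other side. Let $C(g)$ be the set of members on its cycles. For $0\le\rho<1$, put
\[
w_\rho(g):=\prod_{c}\big(1-\rho^{|c|}\big),
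\]
where $c$ ranges over the cycles of $g$ and $|c|$ is the number of agents on $c$. We will show that the pointing map in each round of TTC has law proportional to such a weight.

\begin{lemma}\label{lem:weight}
If $g$ is a uniform pointing map, then $\E[w_\rho(g)\mid C(g)]=1-\rho$.
\end{lemma}

\begin{proof}
Condition on $C(g)$, and let $m\ge1$ be its number of agents. Then $g\circ g$ restricts to a uniform permutation of these agents, with cycle lengths $|c|$. Write $h_m$ for the conditional mean, and set $h_0=1$. The cycle through a given agent has length uniform on $\{1,\dots,m\}$, and the other agents are permuted uniformly. By induction on $m$,
\[
mh_m=\sum_{j=1}^m(1-\rho^j)h_{m-j}
=(1-\rho)\sum_{j=1}^{m-1}(1-\rho^j)+1-\rho^m=m(1-\rho).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:redraw}
Let $N'\subsetneq N$ contain $a'\ge1$ agents and $b'\ge1$ objects, and put $\rho=a'b'/(ab)$. Let each member of $N'$ independently draw a uniform target on the other side of $N$. Let those whose target is outside $N'$ draw again, independently and uniformly on the other side of $N'$, and call the resulting pointing map $g'$. Let $D$ be the event that the first draws form no cycle within $N'$. Then $\Pr(D)=1-\rho$, and the law of $g'$ given $D$ is proportional to $w_\rho$.
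\end{lemma}

\begin{proof}
The map $g'$ is uniform. Given $g'$, its pointers are first draws independently of one another, with probability $b'/b$ for an agent and $a'/a$ for an object. The event $D$ says that no cycle of $g'$ consists entirely of first draws. Cycles are disjoint, so $\Pr(D\mid g')=w_\rho(g')$. Now apply Lemma~\ref{lem:weight} and Bayes' rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Let $N_t$ be the set present in round $t$, and let $g_t$ be that round's pointing map. Put $\rho_1=0$ and $\rho_t=a_tb_t/(a_{t-1}b_{t-1})$ for $t\ge2$. We claim that, given $N_1,\dots,N_t$, the law of $g_t$ is proportional to $w_{\rho_t}$. This holds for $t=1$.

Assume the claim for $t$, and condition also on a value of $N_{t+1}$ with both sides nonempty. This event says that $g_t$ permutes $C=N_t\setminus N_{t+1}$ and forms no cycle within $N_{t+1}$. On it, the weight depends only on the restriction of $g_t$ to $C$. The pointers from $N_{t+1}$ are therefore distributed as the first draws of Lemma~\ref{lem:redraw} given $D$, with $N=N_t$ and $N'=N_{t+1}$.

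A member whose target remains keeps its pointer. Given $g_1,\dots,g_t$, the other members point anew independently and uniformly. Indeed, the history constrains each list separately. For a member whose target has left, it says only that certain departed partners came first within $N_1,\dots,N_t$, and this is unaffected by permuting the remaining partners in the list. Lemma~\ref{lem:redraw} now proves the claim for $t+1$.

By the claim and Lemma~\ref{lem:weight}, given $N_1,\dots,N_t$, the set $C(g_t)$ has the law of $C(g)$ for a uniform pointing map $g$ on $N_t$. Write $(a,b)=(a_t,b_t)$, and fix a set $C$ of $m$ agents and $m$ objects. Then
\[
\Pr\{C(g)=C\}=\frac{(m!)^2}{(ab)^m}\left(1-\frac{(a-m)(b-m)}{ab}\right).
\]
The first factor is the probability that $g$ permutes $C$. The second is the probability that the other members form no cycle among themselves. It comes from Lemma~\ref{lem:redraw} when $m<\min\{a,b\}$, and it equals one otherwise. Multiplying by $\binom am\binom bm$ gives the stated transition probability, which depends on the past only through $(a_t,b_t)$.
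\end{proof}

\end{document}
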